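# The line model with two heavy tails: explosion, scaling limit, and a transition to jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the line model, a random walk on $\mathbb Z^2$ moves along each horizontal or vertical line at a random rate attached to that line. When both families of rates have infinite mean, Deuschel and Elad Altman conjectured an explosion threshold and a Skorokhod scaling limit with explicit exponents $\gamma_1,\gamma_2$. We prove the explosion conjecture and decide the critical case. We construct the scaling limit in the whole conjectured range and prove convergence of finite-dimensional distributions. Skorokhod convergence holds if and only if $\min(\gamma_1,\gamma_2)\le1$. Otherwise the limit has jumps, and convergence fails in all four Skorokhod topologies.

## 1. Introduction

Let $(\tau_1(k))_{k\in\mathbb Z}$ and $(\tau_2(k))_{k\in\mathbb Z}$ be independent families of i.i.d. positive variables. The *line model* is the walk $X$ on $\mathbb Z^2$, started at $0$, with generator
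$$\mathcal LF(x)=\tau_2(x_2)\,\Delta_1F(x)+\tau_1(x_1)\,\Delta_2F(x),$$
where $\Delta_iF(x)=F(x+e_i)+F(x-e_i)-2F(x)$. We assume that
$$P(\tau_i(0)>t)\sim c_it^{-\beta_i},\qquad 0<\beta_i<1,$$
and that $\tau_i(0)$ is either bounded away from zero or strictly stable. Put
$$d_i=\frac{2\beta_i}{1+\beta_i},\qquad \kappa=d_1+d_2-1.$$
When $\kappa>0$, put
$$\gamma_i=\frac{d_i}{2\kappa},\qquad X^T(t)=\big(T^{-\gamma_1}X_1(Tt),\,T^{-\gamma_2}X_2(Tt)\big).$$

The limit is built from four independent objects:

- random measures $\rho_i=\sum z\delta_y$, $i=1,2$, where $(y,z)$ runs over a Poisson process of intensity $dy\,c_i\beta_iz^{-1-\beta_i}dz$;
- Brownian motions $B_i$, $i=1,2$, with generator $d^2/dx^2$ and occupation densities $\ell_i(t,x)$.

### Previous results and open problems

If the rates and their reciprocals are integrable, the walk is diffusive [3]. The case of one constant family was studied in [4]. Deuschel and Elad Altman [2] found the scaling limit when one family is stable and the other integrable.

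For two non-integrable families, the best results I know are also in [2]. If $\kappa>0$, the walk does not explode, and it tends to zero when rescaled with exponents strictly larger than $\gamma_i$. (In the notation of [2], $\tau_1=V$, $\tau_2=H$, and $\kappa$ has the sign of $1-\epsilon_1\epsilon_2$.) That paper leaves tightness open and makes three conjectures.

1. The walk explodes if $\kappa<0$.
2. If $\kappa>0$, then $X^T$ converges in the Skorokhod topology to a solution of
$$Z_1(t)=B_1\Big(\int L^{Z_2}(t,x)\rho_2(dx)\Big),\qquad Z_2(t)=B_2\Big(\int L^{Z_1}(t,x)\rho_1(dx)\Big),\tag{1}$$
where $L^{Z_i}$ is the occupation density of $Z_i$. The existence of a solution is also left open.
3. For unequal indices, the constant-speed walk $\hat X$, with generator $(\tau_1+\tau_2)^{-1}\mathcal L$, has a corresponding scaling limit.

### New results

All laws in the theorems are annealed.

**Theorem 1.** If $\kappa<0$, then $X$ explodes almost surely. If $\kappa\ge0$, then almost surely it does not explode.

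The Kesten–Spitzer process [6] $K_i(t)=\int\ell_i(t,x)\rho_i(dx)$ is an increasing homeomorphism of $[0,\infty)$. Let $\varphi_i=K_i^{-1}$ and $Y_i=B_i\circ\varphi_i$. Then $Y=(Y_1,Y_2)$ is a pair of independent Fontes–Isopi–Newman diffusions [5].

**Theorem 2.** Let $\kappa>0$. As $\delta\downarrow0$,
$$A_\delta(u)=\int_0^u\frac{\varphi_1(s+\delta)-\varphi_1(s)}{\delta}\,d\varphi_2(s)$$
converges in probability to $A(u)$, where $A$ is continuous, nondecreasing and unbounded. Put $\Lambda(t)=\inf\{u:A(u)>t\}$ and $Z=Y\circ\Lambda$.

- **(a)** The finite-dimensional distributions of $X^T$ converge to those of $Z$. For each $t>0$, both coordinates of $Z(t)$ are a.s. nonzero.
- **(b)** If $\min(\gamma_1,\gamma_2)\le1$, then $Z$ is continuous and $X^T\Rightarrow Z$ in $J_1$.
- **(c)** If $\min(\gamma_1,\gamma_2)>1$, then $Z$ a.s. has jumps. No sequence $X^{T_k}$ with $T_k\to\infty$ converges in law in $J_1$, $J_2$, $M_1$ or $M_2$.
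- **(d)** If $\max(\gamma_1,\gamma_2)<1$, then $Z$ solves (1), with the integrals defined by mollification. Precisely, let $\rho_i^r$ be the convolution of $\rho_i$ with $r^{-1}(1-|x|/r)^+$. Then
$$\Theta_i(t)=\lim_{r\downarrow0}\int_0^t\rho^r_{3-i}(Z_{3-i}(s))\,ds$$
exists locally uniformly in probability, and $Z_i=B_i\circ\Theta_i$.

**Theorem 3.** Let $d=\max(d_1,d_2)$. For all $\beta_1,\beta_2\in(0,1)$,
$$\big(T^{-d_1/(2d)}\hat X_1(T\cdot),\,T^{-d_2/(2d)}\hat X_2(T\cdot)\big)\Rightarrow Y\circ\Big(\sum_{i:\,d_i=d}\varphi_i\Big)^{-1}\quad\text{in }J_1.$$

Thus Conjectures 1 and 3 hold, the latter with the limit written in terms of $\varphi_1,\varphi_2$. Conjecture 2 has the right exponents, but its convergence statement is false exactly when both coordinates are superballistic. For $\beta_1=\beta_2=\beta$, where $\gamma_i=\beta/(3\beta-1)$, the picture is as follows.

| Range | Behaviour |
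|---|---|
| $\beta<1/3$ | explosion |
| $\beta=1/3$ | no explosion |
| $1/3<\beta<1/2$ | limit with jumps, no Skorokhod convergence |
| $1/2\le\beta<1$ | continuous limit, Skorokhod convergence |

We do not claim a scaling limit for $X$ at $\kappa=0$, or the representation (1) outside case (d).

### Method

We follow the scheme that Stivanello, Bet, Bianchi, Lenci and Magnanini [1] use for Lévy flights on a Lévy medium. One writes the walk as a composition built from independent walks and media, makes the ingredients converge almost surely, and reads off the mode of convergence from the composition.

The line model fits this scheme because $\mathcal L/(\tau_1\tau_2)$ generates two independent one-dimensional trap models. (Related time changes are used in [2].) In [1] it is the outer function of the composition that jumps. Here it is the inner clock that may jump, and the main work is to construct this clock and decide when it does.

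## 2. The walk as a composition

We couple the media as in [5]. Choose a nondecreasing $g_i$ such that $g_i(\rho_i[0,1))$ has the law of $\tau_i(0)$. Our assumptions give $g_i(z)/z\to1$ as $z\to\infty$, and $g_i(z)\ge cz$.

For real $n\ge1$, put $a_i=n^{-d_i/2}$, so that $a_i^{1+1/\beta_i}=1/n$. On $a_i\mathbb Z$ define
$$m_i^n(x)=a_i^{1/\beta_i}g_i\big(a_i^{-1/\beta_i}\rho_i[x,x+a_i)\big),\qquad \lambda_i^n(x)=a_i,\qquad f_i^n=\lambda_i^n/m_i^n.$$
The variables $a_i^{-1/\beta_i}m_i^n(x)$ are i.i.d. copies of $\tau_i(0)$. For every $\eta>0$ we have $|g_i(z)-z|\le\eta z+C_\eta$. Since $1/\beta_i>1$, it follows that
$$m_i^n(x)\ge c\rho_i[x,x+a_i),\qquad \sum_{|x|\le M}\big|m_i^n(x)-\rho_i[x,x+a_i)\big|\longrightarrow0\tag{2}$$
for every $M$. In particular $m_i^n\to\rho_i$ vaguely.

Let $\psi_i^n$ be the right-continuous inverse of $t\mapsto\int\ell_i(t,x)m_i^n(dx)$, and put $Y_i^n=B_i\circ\psi_i^n$. By Stone's representation [7], $Y_i^n$ jumps from $x$ to each of $x\pm a_i$ at rate $1/(a_im_i^n(x))$. Define
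$$\varphi_i^n(u)=\int_0^uf_i^n(Y_i^n(s))\,ds=\int\ell_i(\psi_i^n(u),x)\,\lambda_i^n(dx),$$
$$A^n(u)=\int_0^uf_1^n(Y_1^n(s))\,f_2^n(Y_2^n(s))\,ds.$$
Vague convergence and continuity of $\ell_i$ give, almost surely and locally uniformly,
$$\psi_i^n\to\varphi_i,\qquad\varphi_i^n\to\varphi_i,\qquad Y_i^n\to Y_i.\tag{3}$$

For $n=1$, the generator of $Y^1$ is $\mathcal L/(\tau_1\tau_2)$. So we may take $X=Y^1\circ(A^1)^{-1}$, with explosion time $\zeta=A^1(\infty)$. Rescaling gives $A^n\overset d=n^{-\kappa}A^1(n\,\cdot)$ and, for $\kappa>0$,
$$X^T\overset d=Y^n\circ(A^n)^{-1},\qquad T=n^\kappa.\tag{4}$$

**Proof of Theorem 3.** In the same way, $\hat X=Y^1\circ(\varphi_1^1+\varphi_2^1)^{-1}$. With $T=n^d$, its rescaling has the law of $Y^n\circ(n^{d_1-d}\varphi_1^n+n^{d_2-d}\varphi_2^n)^{-1}$. The limiting clock is a homeomorphism, so (3) gives the result. ∎

## 3. One-dimensional estimates

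In this section we drop the index $i$. Fix $b>1/\beta$ and put $\theta=1/(1+b)$. Then $\theta<d/2$, and $\theta$ can be taken arbitrarily close to $d/2$.

A *chain* consists of a finite set $I$ of consecutive points of $a\mathbb Z$, positive weights $m$, and the walk that jumps from $x$ to each neighbour in $I$ at rate $1/(am(x))$. Write $\lambda(x)=a$ and $f=\lambda/m$. The energy is $\mathcal E(F)=a^{-1}\sum_{\rm edges}(\nabla F)^2$, and Cauchy–Schwarz gives
$$|F(x)-F(y)|^2\le|x-y|\,\mathcal E(F).\tag{5}$$
Let $p_t$ be the transition density with respect to $m$, and put
$$h_t(x)=\int p_t(x,y)\lambda(dy)=E_xf(Y_t).$$

For $D\ge1$, call the chain *$D$-regular* if $D^{-1}\le\lambda(I)\le D$, $m(I)\le D$, and $m(J)\ge\lambda(J)^b/D$ for every set $J\subset I$ of consecutive points.

**Lemma 1.** A $D$-regular chain satisfies the following, where $t_*=t\wedge1$.

1. We have $p_t\le Ct_*^{\theta-1}$, $|\partial_tp_t|\le Ct_*^{\theta-2}$ and $h_t\le Ct_*^{2\theta-1}$. For $t\ge1$, also $|p_t-1/m(I)|\le Ce^{-t/D^2}$.
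2. Let $x$ be at distance at least $1/2$ from the endpoints of $I$, and let $\sigma$ be their hitting time. Then $P_x(\sigma\le t)\le Ct^{2\theta}$ for $t\le1$.
3. For such $x$, the density $q_t$ of the walk killed at $\sigma$ satisfies $\int q_t(x,y)\lambda(dy)\ge ct$ for $t\le t_0$.

Here $c,t_0>0$ depend only on $D$ and $b$. Moreover $C\le C_0D^{c_0}$, where $C_0,c_0$ depend only on $b$.

*Proof.* We start with the standard resistance argument (cf. [8]). The spectral expansion gives $\mathcal E(p_t(x,\cdot))\le p_t(x,x)/t$.

For $t\le1$, let $J$ be the set of points within distance $t^\theta$ of $x$. Then $\lambda(J)\ge t^\theta/D$, so $1/m(J)\le Ct^{\theta-1}$. Some $y\in J$ has $p_t(x,y)\le1/m(J)$. By (5),
$$p_t(x,x)\le Ct^{\theta-1}+\big(t^{\theta-1}p_t(x,x)\big)^{1/2}.$$
This bounds $p_t(x,x)$. Cauchy–Schwarz extends the bound off the diagonal, and the semigroup property extends it to $t>1$.

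The spectral expansion also gives $|\partial_tp_t|\le(2/t)\max p_{t/2}$. By (5) the spectral gap is at least $D^{-2}$, which gives the exponential bound.

To bound $h$, put
$$H=\sup_{t\le1}t^{1-2\theta}\max h_t<\infty,\qquad \omega(t)^2=\max_xE_x(Y_t-x)^2.$$
The generator applied to $(\cdot-x)^2$ is at most $2f$, including at the endpoints. Hence $\omega(t)^2\le Ht^{2\theta}/\theta$ for $t\le1$.

In the sum $p_t(x,y)=\sum_zp_{t/2}(x,z)p_{t/2}(z,y)m(z)$, each $z$ is at distance at least $|x-y|/2$ from $x$ or from $y$. Chebyshev's inequality gives
$$p_t(x,y)\le Ct^{\theta-1}\min\{1,\ \omega(t/2)^2/|x-y|^2\}.$$
So the points $y\ne x$ contribute at most $Ct^{\theta-1}\omega(t/2)$ to $h_t(x)$. The point $x$ contributes
$$ap_t(x,x)\le\min\{Cat^{\theta-1},Da^{1-b}\}\le Ct^{2\theta-1},$$
where we use the first bound if $a\le t^\theta$ and the second otherwise. Therefore $H\le C(1+\sqrt H)$, which proves part 1.

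Part 2 follows from $E_x(Y_{t\wedge\sigma}-x)^2\le2\int_0^th_s(x)ds$.

For part 3, Cauchy–Schwarz and part 2 give $q_t(x,x)\ge P_x(\sigma>t/2)^2/m(I)\ge1/(4D)$ for small $t$. As above, $\mathcal E(q_t(x,\cdot))\le q_t(x,x)/t$. By (5), $q_t(x,y)\ge1/(8D)$ whenever $|x-y|\le t/(16D)$. ∎

Call an open interval $G$ of length $r$ *$D$-good* if $\rho(G)\le Dr^{1/\beta}$ and
$$\rho(G')\ge D^{-1}r^{1/\beta}(|G'|/r)^b\quad\text{for all open intervals }G'\subset G.$$

**Lemma 2.** The probability that $G$ is not $D$-good is at most $CD^{-\beta}$.

Suppose $G$ is $D$-good. Let $I$ be a set of consecutive lattice points whose cells $[x,x+a)$ lie in $G$, with $\lambda^n(I)\ge r/4$. After dividing lengths by $r$ and weights by $r^{1/\beta}$, the chain $(I,m^n)$ is $CD$-regular. The constant $C$ does not depend on $G$, $D$ or $n$.

*Proof.* For the first claim, scale to $G=(0,1)$. The upper condition fails with probability at most $CD^{-\beta}$.

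Each $G'$ contains an open dyadic interval of length at least $|G'|/4$. By the Laplace transform of the stable law, a dyadic interval of length $2^{-k}$ has mass below $4^b2^{-kb}/D$ with probability at most $\exp(1-cD^\beta2^{k(b\beta-1)})$. Summing over dyadic intervals proves the first claim.

The second claim follows from $cz\le g(z)\le C(1+z)$ and $a\le r$. ∎

**Localization.** For an integer $M\ge1$, let $Q=[-M,M]^2$. The *box chain* is the pair of independent chains on $[-M,M]\cap a_i\mathbb Z$ with weights $m_i^n$. We keep the notation $Y^n,A^n$ for it.

By Lemma 2, for a.e. $\rho=(\rho_1,\rho_2)$ both chains are regular with a constant independent of $n$. The box chain has the law of the unrestricted process up to the first time $\sigma_n$ at which a coordinate hits an endpoint. Write $P^\rho$ for the law given $\rho$. By (3),
$$\lim_{M\to\infty}\limsup_{n\to\infty}P^\rho(\sigma_n\le U)=0\qquad(U<\infty).\tag{6}$$

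For the box chain, put $m=m_1^n\otimes m_2^n$ and $\lambda=\lambda_1^n\otimes\lambda_2^n$. It is reversible for $m$, with energy
$$\mathcal E^n(F)=\sum_{\text{horizontal edges}}\frac{m_2^n(x_2)}{a_1}(\nabla F)^2+\sum_{\text{vertical edges}}\frac{m_1^n(x_1)}{a_2}(\nabla F)^2.$$

## 4. Proof of Theorem 1

### Explosion for $\kappa<0$

Take $M=1$, a small $\eta>0$, $t=n^{-\eta}$, and $n$ large. By Lemma 2, both chains are $n^{\eta^2}$-regular outside an event of probability $Cn^{-c}$. When they are regular, Lemma 1 gives, for the box chain,
$$P^\rho(\sigma_n\le t)\le Cn^{c_0\eta^2-2\eta\min\theta_i},\qquad E^\rho[A^n(t)-A^n(t/2)]\le Cn^{2c_0\eta^2+\eta}.$$
Put $u=n^{1-\eta}$. If $\eta$ is small enough, scaling and Markov's inequality yield
$$P\big(A^1(u)-A^1(u/2)>n^{\kappa/2}\big)\le Cn^{-c'}$$
for some $c'>0$. Borel–Cantelli along $u=2^k$ gives $\zeta=A^1(\infty)<\infty$ a.s.

*Remark.* This proof also covers the weaker hypothesis of [2], namely $\tau_i\ge c$ and $P(\tau_i>t)=t^{-\beta_i+o(1)}$. It uses only $n^{\eta^2}$-regularity with probability $1-Cn^{-c}$. For the lower mass bounds, $\tau_i$ stochastically dominates a multiple of a $\beta'$-stable variable; apply Lemma 2 with $\beta'$ slightly above $\beta_i$. For the upper bound, use $E(\sum_{k=1}^N\tau_i(k))^{\beta''}\le CN$ with $\beta''$ slightly below $\beta_i$.

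### No explosion for $\kappa\ge0$

Let $F(x)$ be the quenched expectation of $e^{-\zeta}$ for the walk started at $x$. This is a stationary field with $0\le F\le1$ and $\mathcal LF=F$.

Let $\Phi$ be a shift-covariant function of the environment with values in $[0,1]$. Suppose that $\Phi(x)=0$ whenever $\tau_1(x_1)\vee\tau_2(x_2)$ exceeds some constant. Write $\nabla_i\Phi=\Phi(e_i)-\Phi(0)$. Stationarity permits summation by parts, since all terms are bounded:
$$E[\Phi(0)^2F(0)^2]=-\sum_iE\big[\tau_{3-i}(0)\nabla_i(\Phi^2F)\nabla_iF\big]\le\sum_iE\big[\tau_{3-i}(0)(\nabla_i\Phi)^2\big].\tag{7}$$
The inequality uses the identity $(p^2x-q^2y)(x-y)=(px-qy)^2-xy(p-q)^2$.

Fix $\delta>0$. For large $v$, put $R_i=v^{d_i/2}$ and
$$\chi_i(k)=1\wedge\frac{\operatorname{dist}\big(k,\{j:\tau_i(j)>R_i^{1/\beta_i}\}\big)}{\delta R_i},\qquad\Phi_v(x)=\chi_1(x_1)\chi_2(x_2).$$
Then
$$E[1-\Phi_v(0)]\le C\delta,\qquad|\nabla\chi_i|\le(\delta R_i)^{-1},\qquad E[\tau_i(0)\chi_i(0)^2]\le CR_i^{1/\beta_i-1}=CvR_i^{-2}.$$
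So the vectors $(\sqrt{\tau_{3-i}(0)}\,\nabla_i\Phi_v)_{i=1,2}$ have squared $L^2$ norm at most $C\delta^{-2}v^{-\kappa}$, which is bounded in $v$. They tend to zero pointwise, and hence weakly in $L^2$.

By Mazur's lemma, finite convex combinations $\Phi$ of the $\Phi_v$ make the right side of (7) arbitrarily small. These combinations still satisfy $E[1-\Phi(0)^2]\le2C\delta$. Thus $E F(0)^2\le2C\delta$ for every $\delta$, and $\zeta=\infty$ a.s. ∎

## 5. The limiting clock

From now on $\kappa>0$, and we choose the $b_i$ so that $2\theta_1+2\theta_2>1$. In statements under $P^\rho$, we fix $\rho$ in a set of full measure. Constants may then depend on $\rho$ and $M$, but not on $n$.

**Lemma 3.** Take two independent $D$-regular chains with walks $Y_1,Y_2$ and any starting points. Let $\nu$ be a measure on the second chain such that
$$\int p_t(x,y)\nu(dy)\le D'(t\wedge1)^{-e'}\quad\text{for all }x,t,$$
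where $0\le e'<2\theta_1$. Put
$$\xi(s)=f_1(Y_1(s)),\qquad\xi'(s)=(\nu/m_2)(Y_2(s)),\qquad\xi_\delta(s)=\delta^{-1}\int_s^{s+\delta}\xi.$$
Then $E(\int_0^U\xi\xi')^2\le C$. Moreover, as $\delta\to0$,
$$E\iint_{s,t\le U,\ |s-t|\le\delta}(\xi\xi')(s)\,(\xi\xi')(t)\,ds\,dt\to0,\qquad\sup_{u\le U}E\Big(\int_0^u(\xi-\xi_\delta)\xi'\Big)^2\to0.$$
All three statements are uniform given $D,D',b_1,e',U$.

*Proof.* Put $e=1-2\theta_1$, so that $e+e'<1$. For $s<t\le U+1$,
$$k(s,t):=E\xi(s)\xi(t)=\iint p_s(x,y)p_{t-s}(y,z)\lambda(dy)\lambda(dz)\le Cs^{-e}(t-s)^{-e}.$$
The kernel $k'(s,t)=E\xi'(s)\xi'(t)$ obeys the same bound with exponent $e'$. By independence, the first two statements concern integrals of $kk'$. They hold because $kk'$ has a fixed integrable majorant.

For the third statement, choose conjugate exponents $p,p'$ with $ep<1$ and $e'p'<1$. Expanding the square and using Hölder's inequality bounds the expectation by
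$$3\,\|k'\|_{L^{p'}([0,U]^2)}\sup_{0\le r,r'\le\delta}\|k(\cdot+r,\cdot+r')-k\|_{L^p([0,U]^2)}.$$
The first norm is bounded. The kernels $k$ have a fixed majorant in $L^p$. By Lemma 1 they are also uniformly Lipschitz on compact subsets of $\{s,t>0,\ s\ne t\}$. Hence the supremum tends to zero uniformly. ∎

### Construction of $A$

Define $A_\delta^n$ like $A_\delta$, with $\varphi_i^n$ in place of $\varphi_i$. Apply Lemma 3 to the box chain with $\nu=\lambda_2^n$ and $e'=1-2\theta_2$. Together with (6), this gives
$$\lim_{\delta\to0}\limsup_nP^\rho\big(|A^n(u)-A_\delta^n(u)|>\eta\big)=0\qquad(\eta>0).$$
By (3), $A_\delta^n(u)\to A_\delta(u)$ a.s. So $A^n(u)$ and $A_\delta(u)$ converge in probability to a common limit $A(u)$.

The double integral in Lemma 3 bounds the sum of squared increments of $A^n$ over a partition of mesh $\delta$. Since $A^n$ is monotone, this controls its modulus of continuity. Consequently $A$ has a continuous nondecreasing version, and
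$$A^n\to A\quad\text{locally uniformly, in }P^\rho\text{-probability and in }P\text{-probability}.\tag{8}$$

Let $\mathcal G_u$ be the completed $\sigma$-field generated by all of $B_1$ and by $B_2$ up to the stopping time $\varphi_2(u)$. For fixed $\rho$, the path $A|_{[0,u]}$ is $\mathcal G_u$-measurable, because each $A_\delta|_{[0,u]}$ is.

**Lemma 4.** Let $u\ge0$, $s>0$, and $G\in\mathcal G_u$ with $P^\rho(G)>0$. Then $P^\rho(G\cap\{A(u+s)>A(u)\})>0$.

*Proof.* Choose $M$ so that
$$G'=G\cap\{|Y_1|,|Y_2|<M-1\text{ on }[0,u+1]\}$$
has positive probability. We may decrease $s$, so assume $s\le t_0\wedge1$. Put $u'=u+s/3$.

Let $G_n\subset G$ be the event on which, in addition, $\varphi_2(u)\le\psi_2^n(u')$, $|Y_1^n|\le M-1$ on $[0,u+1]$, and $|Y_2^n|\le M-1$ on $[0,u']$. This event is determined by $B_1$ and by $B_2$ up to time $\psi_2^n(u')$. By (3), $\liminf1_{G_n}\ge1_{G'}$.

Put $W_n=A^n((u+s)\wedge\sigma_n)-A^n(u\wedge\sigma_n)$. The strong Markov property and Lemma 1(3) give, for large $n$,
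$$E^\rho[W_n;G]\ge\frac{cs}3\,E^\rho\big[\varphi_1^n(u+s)-\varphi_1^n(u+2s/3);\,G_n\big].$$
Since $\varphi_1$ is strictly increasing, Fatou's lemma shows that the right side has positive lower limit.

If $A(u+s)=A(u)$ a.s. on $G$, then $W_n1_G\to0$ in probability. By Lemma 3, $W_n$ is bounded in $L^2$, so $E^\rho[W_n;G]\to0$. This is a contradiction. ∎

### Scaling

For $c>0$, consider the transformation
$$B_i\mapsto c^{-d_i/2}B_i(c^{d_i}\cdot),\qquad\rho_i\mapsto c^{-d_i/(2\beta_i)}\rho_i(c^{d_i/2}\cdot).$$
It preserves $P$. It sends $Y_i$ to $c^{-d_i/2}Y_i(c\,\cdot)$ and $A$ to $c^{-\kappa}A(c\,\cdot)$.

This flow is mixing. Indeed, events depending on the increments of $B_i$ and $\rho_i$ over compact sets avoiding $0$ generate the $\sigma$-field, and two such events become independent when one is rescaled by a large $c$. Therefore scale-invariant events have probability $0$ or $1$.

### Proof of Theorem 2(a)

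By scaling and Lemma 4, $P(A(\infty)=\infty)\ge P(A(1)>0)>0$. Hence $A$ is a.s. unbounded.

The finite variable $\Lambda(0)$ has a scale-invariant law, so $\Lambda(0)=0$. The probability that $\Lambda$ jumps at $t$ is the same for all $t>0$. It vanishes for a.e. $t$, so it vanishes for every $t>0$.

By (8), $(A^n)^{-1}(t)\to\Lambda(t)$ in probability for every $t$. With (3) and (4), this proves convergence of the finite-dimensional distributions.

For continuous $g\ge0$ and $0<u<U$, Lemma 1 gives $E^\rho\int_u^Ug(Y^n)dA^n\le C\int_Qg\,d\lambda$ for the box chain. Let $n\to\infty$, let $g$ decrease to the indicator of the axes, and then use (6). This shows that $dA$ does not charge the times at which $Y$ lies on an axis. So $P(Z_1(t)Z_2(t)=0)=0$ for a.e. $t$, and by scaling for all $t>0$. ∎

### Proof of Theorem 2(d)

The condition $\gamma_2<1$ means $d_1+d_2/2>1$, so we can arrange $2\theta_1+\theta_2>1$. Lemma 3 then applies, with $e'=1-\theta_2$, uniformly to all $\nu$ of bounded mass.

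Take $\nu=\rho_2^r\lambda_2^n$. As $n\to\infty$, its mass in the box tends to a limit that is bounded uniformly in $r\le1$. Letting $n\to\infty$ and using (6), we get
$$\lim_{\delta\to0}\sup_{r\le1}P^\rho\Big(\Big|\int_0^u\rho_2^r(Y_2)\,(dA-dA_\delta)\Big|>\eta\Big)=0.$$

As $r\to0$, for every $u$,
$$\int_0^u\rho_2^r(Y_2)\,d\varphi_2=\int\ell_2(\varphi_2(u),x)\rho_2^r(x)\,dx\longrightarrow K_2(\varphi_2(u))=u.$$
Hence, for fixed $\delta$,
$$\int_0^u\rho_2^r(Y_2)\,dA_\delta\longrightarrow\int_0^u\frac{\varphi_1(s+\delta)-\varphi_1(s)}\delta\,ds.$$
The right side tends to $\varphi_1(u)$ as $\delta\to0$. Therefore $\int_0^u\rho_2^r(Y_2)dA\to\varphi_1(u)$ in probability, and locally uniformly by monotonicity.

Substituting $u=\Lambda(t)$ gives $\Theta_1=\varphi_1\circ\Lambda$, so $Z_1=B_1\circ\Theta_1$. Since $A=\lim A^n$ is symmetric in the indices, $\gamma_1<1$ gives the other equation. ∎

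## 6. The continuous phase: proof of Theorem 2(b)

By symmetry, assume $\gamma_2\le1$, that is, $d_1+d_2/2\ge1$. We show that $A$ is strictly increasing.

**Lemma 5.** On a product $R$ of two $D$-regular chains, let $\bar\lambda$ and $\bar m$ be the normalized product measures. Then
$$|\bar\lambda(F)-\bar m(F)|^2\le C\,\mathcal E(F),$$
where $C$ depends only on $D,b_1,b_2$.

*Proof.* Apply Cauchy–Schwarz in the eigenbasis of the product chain, whose transition density we denote by $p_t$. The left side is then at most
$$\mathcal E(F)\int_0^\infty\iint\Big(p_t(x,y)-\frac1{m(R)}\Big)\bar\lambda(dx)\bar\lambda(dy)\,dt.$$
By Lemma 1, the inner double integral is at most $Ct^{2\theta_1+2\theta_2-2}$ for $t\le1$, and at most $Ce^{-t/D^2}$ for $t\ge1$. Both bounds are integrable. ∎

**Lemma 6.** For a.e. $\rho$ and every integer $M$, the following holds along any sequence $n\to\infty$. Let $0\le F_n\le1$ be functions on the box chain with $\sup_n\mathcal E^n(F_n)<\infty$ and $\int F_n\,d\lambda\to0$. Then $\int F_n\,dm\to0$.

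*Proof.* We use the scales $v=2^{-j}$, $r=v^{d_1/2}$ and $w=v^{d_2/2}$. They satisfy $r^{1/\beta_1}=v/r$ and $w^{1/\beta_2}=v/w$.

*Step 1: good scales.* Fix $D$ so that an interval is $D$-good with probability at least $3/4$, for either medium. Two properties hold almost surely.

- For each rational interval $I_0$ and all large $j$, at least half of the intervals $(kr,(k+1)r)\subset I_0$ are good for $\rho_1$. This follows from independence, Hoeffding's inequality and Borel–Cantelli.
- For each atom $y$ of $\rho_2$, the interval $(y,y+w)$ is good for infinitely many $j$. For a deterministic $y$, this event has probability at least $3/4$, hence $1$ by Blumenthal's zero–one law. The Mecke formula [11] transfers it to all atoms.

*Step 2: a line on which $F_n$ is large.* Suppose the conclusion fails. The measure $\rho_2$ is purely atomic. By (2), finitely many rows carry all but an arbitrarily small part of $m$, uniformly for large $n$.

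So there are an atom $y\in(-M,M)$ and a subsequence along which $\max F_n(\cdot,y_n)$ is bounded away from zero. Here $y_n$ is the lattice point whose cell contains $y$.

Since $m_2^n(y_n)\ge c\rho_2(\{y\})$, inequality (5) makes the functions $F_n(\cdot,y_n)$ uniformly Hölder continuous. Along a further subsequence, $F_n(\cdot,y_n)\ge\varepsilon>0$ on a fixed rational interval $I_0\subset(-M,M)$.

*Step 3: the energy at one scale.* Choose a small scale $v$ at which both properties in Step 1 hold, and let $0<w'\le w/2$. For a good interval $(kr,(k+1)r)\subset I_0$, let $I$ be the set of lattice points whose cells lie in it. Define $J$ in the same way from $(y+w',y+w)$. Put $R=I\times J$ and $z_n=\min J$.

Let $\langle\cdot\rangle$ denote the average over $I$ with weights $m_1^n$. For large $n$ we have $m_1^n(I)\ge cv/r$. Applying (5) in each column gives
$$\langle|F_n(\cdot,z_n)-F_n(\cdot,y_n)|\rangle^2\le C\frac{rw'}v\,\mathcal E^n(F_n).$$
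Fix $w'$, depending on $v$, so small that $\langle F_n(\cdot,z_n)\rangle\ge\varepsilon/2$ for all these $I$ and all large $n$.

Let $\mathcal E_R$ be the energy of $F_n$ on the edges inside $R$. The same column estimate gives
$$|\langle F_n(\cdot,z_n)\rangle-\bar m_R(F_n)|^2\le C\frac{rw}v\,\mathcal E_R.$$
Rescaling $I$ and $J$ as in Lemma 2 multiplies the energy by $rw/v$. So Lemma 5 gives
$$|\bar m_R(F_n)-\bar\lambda_R(F_n)|^2\le C\frac{rw}v\,\mathcal E_R.$$
By hypothesis, $\bar\lambda_R(F_n)\to0$. Therefore $\liminf_n\mathcal E_R\ge cv/(rw)$, with $c$ independent of $v$.

There are at least $c/r$ such rectangles. So the energy of $F_n$ in the strip $y+w'<x_2<y+w$ has lower limit at least
$$c'\frac{v}{r^2w}=c'v^{1-d_1-d_2/2}\ge c'.$$

*Step 4: many scales.* Repeat Step 3 at a good scale whose $w$ is smaller than the previous $w'$, and continue. This produces arbitrarily many disjoint strips, each with limiting energy at least $c'$. That contradicts the bound on $\mathcal E^n(F_n)$. ∎

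For the box chain and $q>0$, put
$$F_{n,q}(x)=E_x^\rho\int_0^\infty e^{-s-qA^n(s)}ds.$$
This solves $(1+q\lambda/m-L)F_{n,q}=1$, where $L$ is the generator. Multiplying by $F_{n,q}$ and integrating against $m$ gives
$$\mathcal E^n(F_{n,q})+q\int F_{n,q}^2\,d\lambda\le m(Q)\le C.$$
Lemma 6 therefore applies along any sequence with $n,q\to\infty$. Hence
$$\lim_{q\to\infty}\limsup_n\int F_{n,q}\,dm=0.$$

For $u,s>0$, the Markov property and Lemma 1 give
$$E^\rho e^{-q(A^n(u+s)-A^n(u))}\le\frac{C_u}{1-e^{-s}}\int F_{n,q}\,dm.$$
Let $n\to\infty$, then $q\to\infty$, then $M\to\infty$, using (6) and (8). We obtain $P^\rho(A(u+s)=A(u))=0$.

Taking $u,s$ rational shows that $A$ is a.s. a homeomorphism of $[0,\infty)$. Hence $Z$ is continuous, and $Y^n\circ(A^n)^{-1}\to Z$ locally uniformly in probability. ∎

## 7. The jump phase: proof of Theorem 2(c)

Now $0<\kappa<d_*/2$, where $d_*=\min(d_1,d_2)$. We show that Lemma 6 fails. To do so, we build functions of bounded energy that equal $1$ on the heavy lines and have supports of arbitrarily small area.

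### Step 1: a covering estimate

Put $r_{i,k}=2^{-kd_i/2}$ and fix a large $K$. Call an atom of $\rho_i$ *$k$-heavy* if its mass exceeds $Kr_{i,k}^{1/\beta_i}$. These atoms are locally finite.

A $k$-heavy atom $y$ of $\rho_i$ *covers* $x\in\mathbb R^2$ *at level $k$* if $|x_i-y|\le2r_{i,k}$. Let $U_{j,k}$ be the closed set of points that are covered at each of the levels $j,\dots,k$.

Fix $x$. The levels at which a given atom covers $x$ form an interval of integers. The expected number of atoms that cover $x$ at all levels $k,\dots,k'$ is
$$\sum_i4c_iK^{-\beta_i}\frac{r_{i,k'}}{r_{i,k}}\le\varepsilon q^{k'-k},\qquad\text{where }q=2^{-d_*/2},\quad\varepsilon=\sum_i4c_iK^{-\beta_i}.$$

Suppose $x\in U_{j,k}$. Pick an atom covering $x$ at level $j$, keep it for as many levels as possible, and repeat. This splits $\{j,\dots,k\}$ into consecutive blocks covered by distinct atoms. Summing the multivariate Mecke formula over all splittings gives
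$$P(x\in U_{j,k})\le\varepsilon(\varepsilon+q)^{k-j}.\tag{9}$$
Since $\kappa<d_*/2$, we can fix $K$ so that
$$2^\kappa(\varepsilon+q)<1.\tag{10}$$

### Step 2: test functions

Let $\delta_{i,k}(z)$ be the distance from $z$ to the $k$-heavy atoms of $\rho_i$, divided by $r_{i,k}$. Put
$$\chi_{i,k}=(\delta_{i,k}-1)^+\wedge1,\qquad F_{j,l}(x)=\min_{j\le k\le l}\big(1-\chi_{1,k}(x_1)\chi_{2,k}(x_2)\big).$$
The function $F_{j,l}$ is Lipschitz and vanishes outside $U_{j,l}$. By (9), the area of $U_{j,l}\cap Q$ decreases a.s. to zero as $l\to\infty$. So, for the box chain,
$$\lim_{l\to\infty}\limsup_n\lambda(F_{j,l}>0)=0.\tag{11}$$

Also, $F_{j,l}(x)=1$ whenever $x_1$ is within $r_{1,l}$ of a $j$-heavy atom of $\rho_1$. Since $\rho_1$ is purely atomic,
$$\lim_{j\to\infty}\sup_{l\ge j}\limsup_nm(F_{j,l}<1)=0.\tag{12}$$

We next bound the energy. Let $S_k=Q\cap U_{j,k}\cap\{\delta_{2,k}(x_2)\ge1\}$, a compact set. For every $x_2$ and a.e. $x_1$ with $x\in Q$,
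$$|\partial_1F_{j,l}(x)|^2\le\sum_{k=j}^lr_{1,k}^{-2}1_{S_k}(x).$$
Apply Cauchy–Schwarz on each horizontal edge, and then use vague convergence. The horizontal part of $\mathcal E^n(F_{j,l})$ has upper limit at most
$$\sum_{k\ge j}r_{1,k}^{-2}\,(dx_1\otimes\rho_2)(S_k).$$
This bound does not depend on $l$.

An atom of $\rho_2$ that contributes to the $k$-th term is not $k$-heavy. It therefore covers nothing at levels up to $k$, and does not affect $U_{j,k}$. By the Mecke formula and (9), the $k$-th term has expectation at most
$$Cr_{1,k}^{-2}\,r_{2,k}^{1/\beta_2-1}(\varepsilon+q)^{k-j}=C2^{k\kappa}(\varepsilon+q)^{k-j}.$$
This is summable by (10). The vertical part is symmetric. Thus, almost surely, for every $j$ and $M$,
$$\sup_{l\ge j}\limsup_n\mathcal E^n(F_{j,l})<\infty.\tag{13}$$

### Step 3: the clock has flat intervals

For a finite chain started from its reversible measure $m$, the forward–backward martingale decomposition of Lyons and Zheng [9] and Doob's inequality give
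$$E_m\sup_{t\le s}|F(Y_t)-F(Y_0)|^2\le Cs\,\mathcal E(F),$$
with $C$ universal.

Take $F=F_{j,l}$ on the box chain. Suppose $F(Y^n(0))=1$ and the supremum above is less than $1$. Then $A^n(s)=\int_0^s1_{\{F>0\}}(Y^n)\,dA^n$. This integral has $E_m$-expectation $s\lambda(F>0)$.

For $u>0$, the law of $Y^n(u)$ has density at most $C_u$ with respect to $m$. Hence
$$P^\rho\big(A^n(u+s)-A^n(u)>\eta\big)\le C_u\Big[m(F<1)+Cs\,\mathcal E^n(F)+\frac s\eta\lambda(F>0)\Big].$$
Take limits in the order $n\to\infty$, $l\to\infty$, $\eta\to0$, $s\to0$, $j\to\infty$, $M\to\infty$. By (6), (8) and (11)–(13), for each $u>0$ the clock $A$ is a.s. constant on some interval $[u,u+s]$.

### Step 4: jumps with overshoot

Call a maximal flat interval $[g,g']$ of $A$ *overshooting* if
$$0<|Y_1(g')-Y_1(g)|<\operatorname{osc}_{[g,g']}Y_1,\tag{14}$$
where $\operatorname{osc}=\sup-\inf$. We show that such an interval exists a.s.

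Put $g_u=\inf\{s:A(s)=A(u)\}$. By Step 3 there is a nondegenerate flat interval. The path $Y_1=B_1\circ\varphi_1$ is monotone on no interval. So, almost surely, some rational $u$ satisfies
$$0<|Y_1(u)-Y_1(g_u)|<\operatorname{osc}_{[g_u,u]}Y_1.$$
Indeed, otherwise $Y_1$ would equal its running maximum or minimum on a subinterval where it differs from $Y_1(g_u)$, and would be monotone there.

By continuity, for a.e. $\rho$ there are rationals $u,s>0$ such that
$$G=\big\{0<|Y_1(t)-Y_1(g_u)|<\operatorname{osc}_{[g_u,u]}Y_1\text{ for all }t\in[u,u+s]\big\}$$
has positive $P^\rho$-probability. This event lies in $\mathcal G_u$.

By Lemma 4, with positive probability $G$ occurs and $A(u+s)>A(u)$. The flat interval containing $u$ then ends in $[u,u+s)$, so it is overshooting. The existence of an overshooting interval is a scale-invariant event, so it has probability one.

For such an interval put $t=A(g)$, which is positive because $\Lambda(0)=0$. Then $Z_1(t-)=Y_1(g)$ and $Z_1(t)=Y_1(g')$. Thus $Z$ has a jump.

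### Step 5: no Skorokhod convergence

Convergence in any of the four topologies implies $M_2$ convergence of the first coordinate. In turn, $M_2$ convergence implies convergence of the values at continuity points of the limit, and of the supremum and infimum between two such points [10, Chapters 11–12].

Suppose $X^{T_k}$ converges in law. By part (a), the limit of its first coordinate has the law of $Z_1$, which has no fixed discontinuities. So, for all $0<t_1<t_2$,
$$\operatorname{osc}_{[t_1,t_2]}X_1^{T_k}\Rightarrow\operatorname{osc}_{[t_1,t_2]}Z_1.$$
On the other hand, (3), (4) and the convergence of $(A^n)^{-1}(t_i)$ give
$$\operatorname{osc}_{[t_1,t_2]}X_1^{T_k}\Rightarrow\operatorname{osc}_{[\Lambda(t_1),\Lambda(t_2)]}Y_1.$$

The second limit is always at least the first. Shrink rational intervals $[t_1,t_2]$ around the jump time from Step 4. By (14), for some rational pair the inequality is strict with positive probability. The two limits then have different laws, which is a contradiction. ∎
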